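\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[headings]{fullpage}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue}]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{\mathfrak p}
\newcommand{\OF}{{\mathfrak o}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\K}[1]{{\rm K}(\p^{#1})}
\newcommand{\diag}{{\rm diag}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}

\title{A short proof of the twisting theorem for paramodular vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a ramified quadratic character of a $p$-adic field $F$.
Johnson-Leung and Roberts attached to $\chi$ a twisting operator $T_\chi$ on
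paramodular vectors in representations of $\GSp(4,F)$, and determined its
level, its zeta integrals and its image. We give a short proof of their
theorem by writing $T_\chi$ as a trace from an Iwahori subgroup of $\SL(2,F)$.
The proof uses neither the $\eta$ principle nor the oldforms theorem, and it
determines the kernel of $T_\chi$ in every smooth representation.
\end{abstract}
\maketitle

\section{Introduction}

Twisting an elliptic cusp form by a quadratic Dirichlet character multiplies its
Fourier coefficients by the values of the character. At a ramified prime the
corresponding local operator is
$$
v\longmapsto \int\limits_{\OF^\times}\chi(b)\,
\pi(\begin{bmatrix}1&b\varpi^{-c(\chi)}\\&1\end{bmatrix})v\,db .
$$
In the Kirillov model this operator cuts a function down to $\OF^\times$ and
multiplies it by $\chi$ and by a Gauss sum. Thus the twist of a Whittaker
function $W$ fixed by $\Gamma_0(\p^n)$ depends only on the number $W(1)$.

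Johnson-Leung and Roberts \cite{JR1} found an operator $T_\chi$ with similar
properties for $\GSp(4)$. The purpose of this paper is to give a simpler proof of
their theorem, which we now state. The notation is explained in section
\ref{notationsec}, and the definition of $T_\chi$ is recalled in \eqref{twisteq}.

\begin{maintheorem}[\cite{JR1}]
Let $\chi$ be a quadratic character of $F^\times$ of conductor $c(\chi)>0$, let
$n\geq 0$, and put $N=\max(n+2c(\chi),4c(\chi))$. In every smooth representation
$(\pi,V)$ of $\GSp(4,F)$ on which the center acts trivially, $T_\chi$ maps $V(n)$
into $V(N,\chi)$. If $\pi$ is also irreducible, admissible and generic, and
$V=\mathcal W(\pi,\psi_{c_1,c_2})$ with $c_1,c_2\in\OF^\times$, then
$$
Z(s,T_\chi(W),\chi)=(q-1)q^{c(\chi)}\chi(c_2)G(\chi,-c(\chi))^3\,W(1)
$$
for all $W\in V(n)$. In this case, if $n\geq N_\pi$ and $W_\pi$ is a newform,
then $T_\chi(\theta'{}^{n-N_\pi}W_\pi)$ is non-zero and spans $T_\chi(V(n))$.
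\end{maintheorem}

The only earlier proof known to us is the one in \cite{JR1}; applications to
Siegel modular forms appear in \cite{JR2} and \cite{JR3}. That proof finds the
level from explicit matrix factorizations for three negative root subgroups. It
finds the image by combining a vanishing criterion, proved by a further
calculation, with two substantial results of Roberts and Schmidt: the $\eta$
principle and the oldforms theorem (Theorems 4.3.7 and 7.5.7 of \cite{RS}).

We work instead with the copy of $\SL(2,F)$ in the four corners of $\GSp(4,F)$.
The vector $T_\chi(v)$ is the trace of a vector $S$ fixed by an Iwahori subgroup
of this $\SL(2,F)$. To find the level we need only conjugate a matrix of rank
one, since the short root invariance then follows from a commutator. To find the
image we use that a non-zero Iwahori fixed vector survives in the Jacquet module.
This implies that if $S\neq0$, then $S$ is detected by a possibly degenerate
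Whittaker functional. A single formula, Lemma \ref{functionallemma}, evaluates
all such functionals on $S$, and it gives the zeta integral and the image at the
same time. The vanishing criterion, the $\eta$ principle and the oldforms theorem
are not needed. Apart from Gauss sums, we quote only the uniqueness of Whittaker
functionals and the fact that $W_\pi(1)\neq0$. Both are also used in \cite{JR1},
and we use the second only to see that the particular vector named in the theorem
is non-zero.

Several of the ingredients come from earlier work. Lemma \ref{functionallemma} is
the Gauss sum evaluation in Lemma 4.4 of \cite{JR1}, done for a more general
functional. The identity \eqref{rankoneeq} is a special case of one in Lemma 4.2
of \cite{JR1}, and the way a term is discarded in \eqref{ellTeq} is also taken
from that paper. Part iii) of Lemma \ref{sl2lemma} is a rank one version of a
theorem of Borel and Casselman \cite{B}, \cite{C}. Producing a functional one
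unipotent subgroup at a time is the method of \cite{BZ}, adapted to $\GSp(4)$ in
the $P_3$-theory of \cite{RS}. Finally, $S$ is a stable Klingen vector for
$\chi\otimes\pi$ in the sense of \cite{JRS}, and the idea of studying paramodular
and stable Klingen vectors through the quotient $V_Z$ below is due to \cite{RS}
and \cite{JRS}. We prove what we need of all this.

\section{Notation and preliminaries}
\label{notationsec}

Let $F$ be a nonarchimedean local field of characteristic zero. We write $\OF$ for
its ring of integers, $\p=\varpi\OF$ for the maximal ideal, and $q$ for the order
of $\OF/\p$. The character $\psi$ of $F$ is trivial on $\OF$ and not on $\p^{-1}$.
Additive Haar measure gives $\OF$ volume $1$, and $d^\times t=dt/|t|$. We fix a
quadratic character $\chi$ of $F^\times$ of conductor $c=c(\chi)>0$, and let
$\chi_0:F\to\C$ be equal to $\chi$ on $\OF^\times$ and to zero elsewhere. The
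standard properties of the Gauss sum
$G=G(\chi,-c)=\int_{\OF^\times}\chi(a)\psi(a\varpi^{-c})\,da$ are that $G\neq 0$
and
\begin{equation}
\label{gausseq}
\int\limits_{\OF^\times}\chi(a)\psi(at\varpi^{-c})\,da=\chi_0(t)\,G
\qquad (t\in F).
\end{equation}

The group $\GSp(4,F)$ consists of the similitudes of the form
$x_1y_4+x_2y_3-x_3y_2-x_4y_1$, and $\lambda$ is the multiplier. For $j\geq0$ the
paramodular group $\K{j}$ consists of the $k\in\GSp(4,F)$ with
$$
\lambda(k)\in\OF^\times,\qquad
k\in\begin{bmatrix}
\OF&\OF&\OF&\p^{-j}\\ \p^j&\OF&\OF&\OF\\ \p^j&\OF&\OF&\OF\\ \p^j&\p^j&\p^j&\OF
\end{bmatrix}.
$$
For a row vector $X=(x,y)\in F^2$, $z\in F$ and $A\in\GL(2,F)$ we put
$$
u(X,z)=u(x,y,z)=\begin{bmatrix}1&x&y&z\\&1&&y\\&&1&-x\\&&&1\end{bmatrix},\quad
m(A)=\begin{bmatrix}1&&\\&A&\\&&\det A\end{bmatrix},\quad
\tau=m(\begin{bmatrix}\varpi^{-1}&\\&\varpi\end{bmatrix}).
$$
Let $H\cong\SL(2,F)$ be the subgroup of $\GSp(4,F)$ that fixes the second and
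third basis vectors. It commutes with $m(\SL(2,F))$. Displaying only the four
corner entries, we name the following elements of $H$:
$$
h_+(z)=\begin{bmatrix}1&z\\&1\end{bmatrix},\quad
h_-(z)=\begin{bmatrix}1&\\z&1\end{bmatrix},\quad
h_0(t)=\begin{bmatrix}t&\\&t^{-1}\end{bmatrix},\quad
t_j=\begin{bmatrix}&-\varpi^{-j}\\\varpi^j&\end{bmatrix}.
$$
Thus $h_+(z)=u(0,0,z)$. We set $H_j=H\cap\K{j}$. We have the rules
\begin{align}
u(X,z)\,u(X',z')&=u(X+X',\,z+z'+xy'-yx'),\label{heiseq}\\
k\,u(X,z)\,k^{-1}&=u(tXA^{-1},\,t^2z/\det A)
\qquad\text{for } k=h_0(t)m(A).\label{conjeq}
\end{align}
As usual, $\Gamma_0(\p^j)$ is the group of $A\in\GL(2,\OF)$ with $A_{21}\in\p^j$.

Let $(\pi,V)$ be a smooth representation of $\GSp(4,F)$. We abbreviate $\pi(g)v$
to $gv$. The subspaces on which $\K{n}$ acts trivially and by $\chi\circ\lambda$
are denoted by $V(n)$ and $V(n,\chi)$. The level raising operator
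$\theta':V(n)\to V(n+1)$ is given by (see (3.7) of \cite{RS})
\begin{equation}
\label{thetaeq}
\theta'v=h_0(\varpi^{-1})v+\sum_{z\in\OF/\p}h_+(z\varpi^{-n-1})v .
\end{equation}
Let $\alpha,\beta\in F$, possibly zero. We say that a linear functional $\ell$ on
$V$ has \emph{type $(\alpha,\beta)$} if
$$
\ell(u(x,y,z)w)=\psi(\alpha x)\ell(w),\qquad
\ell(m(\smat{1}{x}{}{1})w)=\psi(\beta x)\ell(w)
$$
for all $x,y,z\in F$ and $w\in V$. For such a functional \eqref{conjeq} gives
\begin{equation}
\label{typeeq}
\ell(m(A)u(x,y,z)w)=\psi(\alpha(xA_{22}-yA_{21}))\,\ell(m(A)w)
\qquad(A\in\SL(2,F)).
\end{equation}
Also, since $\psi$ is non-trivial on $\p^{-1}$,
\begin{equation}
\label{killeq}
\ell(w)=0\quad\text{if $\alpha\in\OF^\times$ and $w$ is fixed by $u(\p^{-1},0,0)$.}
\end{equation}

Suppose that $\pi$ is irreducible, admissible and generic with trivial central
character, and that $V$ is its Whittaker model $\mathcal W(\pi,\psi_{c_1,c_2})$,
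where $c_1,c_2\in\OF^\times$. Then $W\mapsto W(1)$ has type $(c_1,c_2)$, and every
functional of this type is a multiple of it \cite{R}. The least $n$ with
$V(n)\neq0$ is denoted by $N_\pi$, and a newform $W_\pi$ is a non-zero element of
$V(N_\pi)$. By \cite{RS}, newforms exist and satisfy $W_\pi(1)\neq0$; this is
recalled in section 2 of \cite{JR1}. The twisted zeta integral of $W\in V$ is
\begin{equation}
\label{zetaeq}
Z(s,W,\chi)=\int\limits_{F^\times}\int\limits_F
W(\diag(t,t,1,1)\,m(\smat{1}{}{z}{1}))\,|t|^{s-3/2}\chi(t)\,dz\,d^\times t .
\end{equation}

We record two standard lemmas with their proofs.

\begin{lemma}
\label{genlemma}
For $j\geq1$ the group $\K{j}$ is generated by $H_j$, $m(\GL(2,\OF))$ and
$u(\OF,0,0)$.
\end{lemma}
\begin{proof}
By \eqref{conjeq} the subgroup they generate contains every $m(A)u(X,z)$ with
$A\in\GL(2,\OF)$, $X\in\OF^2$ and $z\in\p^{-j}$, that is, every element of $\K{j}$
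with first column ${}^t(1,0,0,0)$. Let $k\in\K{j}$. Then
$k_{11}k_{44}-k_{41}k_{14}$ is a unit, being congruent to $\lambda(k)$ mod $\p^j$.
Hence left multiplication by an element of $H_j$ brings the first column of $k$ to
the form ${}^t(1,\varpi^jy,-\varpi^jx,0)$ with $x,y\in\OF$. This is also the first
column of $t_j^{-1}u(x,y,0)t_j$, which lies in the subgroup.
\end{proof}

If $Y$ is a smooth representation of the additive group $F^r$ and $\mu$ is a
character of $F^r$, we let $Y_\mu$ be the quotient of $Y$ by the span of the
vectors $a\cdot w-\mu(a)w$ for $a\in F^r$ and $w\in Y$.

\begin{lemma}
\label{charlemma}
Let $Y$ be a smooth representation of $F^r$, and let $w\in Y$.
\begin{enumerate}
\item[i)] If $w$ has image zero in $Y_\mu$, then its $\mu$-isotypic component
under $\varpi^{-i}\OF^r$ is zero for large $i$.
\item[ii)] If $w\neq0$, then $w$ has non-zero image in $Y_\mu$ for some $\mu$.
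\end{enumerate}
\end{lemma}
\begin{proof}
The projection onto this isotypic component kills $a\cdot w'-\mu(a)w'$ as soon as
$a\in\varpi^{-i}\OF^r$, which proves i). If $w\neq0$, choose successively
characters $\mu_i$ of the compact groups $\varpi^{-i}\OF^r$, $i\geq0$, each
extending the previous one, such that the $\mu_i$-isotypic component of $w$ is
non-zero. Together they define a character $\mu$, and ii) follows from i).
\end{proof}

\section{Trace in genus 1}
\label{genus1sec}

This section involves only the group $H\cong\SL(2,F)$. Let $V$ be a smooth
representation of $H$, let $V_Z$ be its space of coinvariants under $Z=h_+(F)$,
and define
$$
P_jw=\int\limits_\OF h_+(z\varpi^{-j})w\,dz\qquad(w\in V).
$$
Then $P_iP_j=P_i$ for $i\geq j$. For $j\geq1$ we consider the Iwahori subgroup
$$
I_j=H_j\cap H_{j-1}=h_+(\p^{1-j})\,h_0(\OF^\times)\,h_-(\p^j).
$$
Conjugation by $\diag(\varpi^j,1)$ carries $H_j$ to $\SL(2,\OF)$ and $I_j$ to the
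subgroup of matrices that are lower triangular mod $\p$. Hence $H_j/I_j$ is
represented by $t_j$ and the $h_+(z\varpi^{-j})$ with $z\in\OF/\p$.

\begin{lemma}
\label{sl2lemma}
Let $V$ be a smooth representation of $H$, let $w\in V$, and let $j\geq1$.
\begin{enumerate}
\item[i)] If $w$ is fixed by $h_0(1+\p)$ and $h_-(\p^j)$, then $P_{j-1}w$ is fixed
by $h_-(\p^j)$.
\item[ii)] If $w$ is fixed by $I_j$, then $qP_jw+t_jw$ is the trace
$\sum_{h\in H_j/I_j}hw$, and so is fixed by $H_j$.
\item[iii)] If $w$ is fixed by $I_j$ and $w\neq0$, then $w$ has non-zero image in
$V_Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) The set $h_+(\p^{1-j})h_0(1+\p)h_-(\p^j)$ is a group, namely the group of
elements of $I_j$ with diagonal entries in $1+\p$. The orbit of $w$ under this
group is the finite set $h_+(\p^{1-j})w$, and $P_{j-1}w$ is the mean of this
orbit.

ii) This follows from the above list of coset representatives.

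iii) The vector $P_jw$ is fixed by $I_{j+1}$, by i). It is also non-zero. Indeed,
if $P_jw=0$, then $t_jw$ is fixed by $H_j$ by ii); since $t_j\in H_j$, so is $w$,
and then $w=P_jw=0$. By induction $P_iw\neq0$ for all $i\geq j$. Now apply i) of
Lemma \ref{charlemma} with $\mu=1$.
\end{proof}

\section{Twist in genus 2}
\label{genus2sec}

For the rest of the paper $(\pi,V)$ is a smooth representation of $\GSp(4,F)$,
$n\geq0$, and $N=\max(n+2c,4c)$. Put $A_x=\smat{1}{0}{x}{1}$ and
$B_y=\smat{0}{1}{-1}{0}A_y=\smat{y}{1}{-1}{0}$. In our notation, the twist of
$v\in V(n)$ is defined in \cite{JR1} by
\begin{align}
v^\chi&=\int\limits_{\OF^\times}\int\limits_{\OF^\times}\int\limits_{\p^{-2c}}
\chi(ab)\,u(-a\varpi^{-c},b\varpi^{-2c},z)\,\tau^cv\,dz\,da\,db,\nonumber\\
T_\chi^{\mathrm{Kl}}(v)&=\int\limits_\OF m(A_x)v^\chi\,dx
+\int\limits_\p m(B_y)v^\chi\,dy,\nonumber\\
T_\chi(v)&=qP_NT_\chi^{\mathrm{Kl}}(v)+t_NP_{N-1}T_\chi^{\mathrm{Kl}}(v).
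\label{twisteq}
\end{align}
We will work with the vector $S=P_{N-1}T_\chi^{\mathrm{Kl}}(v)$, in terms of which
\begin{equation}
\label{traceeq}
T_\chi(v)=qP_NS+t_NS .
\end{equation}
Note that each $P_j$ commutes with $h_0(\OF^\times)$, with $m(\GL(2,\OF))$, and
with every $u(X,z)$.

\begin{lemma}
\label{invlemma}
Let $v\in V(n)$.
\begin{enumerate}
\item[i)] The vector $S$ is fixed by $I_N$ and $u(\OF^2,0)$, and
$m(A)S=\chi(\det A)S$ for $A\in\GL(2,\OF)$.
\item[ii)] The vector $t_NS$ is fixed by $u(\p^{-1},0,0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Let $L=\p^{-c}\times\p^{-2c}$. This lattice is stable under right
multiplication by $\Gamma_0(\p^{2c})$. For a locally constant function $f$ on $L$
put
$$
v_f=\int\limits_L f(X)\,u(X,0)\tau^cv\,dX .
$$
These vectors have three properties.

(a) \emph{The group $h_-(\p^N)$ fixes $v_f$.} Indeed, let $g=u(x,y,0)\tau^c$ with
$(x,y)\in L$, and let $z\in\p^N$. Multiplying the last column of $g^{-1}$ by the
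first row of $g$ gives
\begin{equation}
\label{rankoneeq}
g^{-1}h_-(z)g=1+z\cdot{}^t(0,\,-y\varpi^c,\,x\varpi^{-c},\,1)\cdot
(1,\,x\varpi^{-c},\,y\varpi^c,\,0).
\end{equation}
Both vectors have entries in $\p^{-2c}$. So the second summand has entries in
$\p^{N-4c}\subset\OF$, and its first column and last row have entries in
$\p^{N-2c}\subset\p^n$. Thus \eqref{rankoneeq} lies in $\K{n}$, and $h_-(z)$ fixes
$gv$.

(b) \emph{If $t\in\OF^\times$ and $A\in\Gamma_0(\p^{2c})$, then
$h_0(t)m(A)v_f=v_{f'}$ with $f'(X)=f(t^{-1}XA)$.} This follows from
\eqref{conjeq}, because $h_0(t)m(A)$ fixes $\tau^cv$.

(c) \emph{If $R\in L$, then $u(R,0)P_{N-1}v_f=P_{N-1}v_{f'}$ with $f'(X)=f(X-R)$.}
This follows from \eqref{heiseq}, because on $L\times L$ the term $xy'-yx'$ lies
in $\p^{-3c}\subset\p^{1-N}$.

Now define $\phi(-a\varpi^{-c},b\varpi^{-2c})=\chi_0(ab)$ for $a,b\in\OF$, and let
$w=P_{N-1}v_\phi=q^cP_{N-1}v^\chi$. We have
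\begin{equation}
\label{phieq}
\phi(tXA+R)=\chi(\det A)\,\phi(X)
\qquad(t\in\OF^\times,\ A\in\Gamma_0(\p^{2c}),\ R\in\OF^2),
\end{equation}
since this substitution changes $(a,b)$ to $(tA_{11}a,tA_{22}b)$ mod $\p^c$ and
$\chi$ is quadratic. By (b), it follows that $m(A)w=\chi(\det A)w$ for
$A\in\Gamma_0(\p^{2c})$. We claim also that
\begin{equation}
\label{stareq}
\begin{gathered}
\text{$w$ is fixed by $h_+(\p^{1-N})$, $h_0(\OF^\times)$ and $u(\OF^2,0)$, and}\\
\text{$u(R,0)w$ is fixed by $h_-(\p^N)$ for every $R\in\varpi^{-1}\OF^2$.}
\end{gathered}
\end{equation}
The first line follows from the definition of $w$, (b), (c) and \eqref{phieq}. For
the second, (c) gives $u(R,0)w=P_{N-1}v_f$ with $f(X)=\phi(X-R)$. If $t\in1+\p$,
then $f(tX)=\phi(t(X-R)+(t-1)R)=f(X)$ by \eqref{phieq}. Hence $v_f$ is fixed by
$h_0(1+\p)$ by (b), and by $h_-(\p^N)$ by (a), so that i) of Lemma \ref{sl2lemma}
applies.

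The vectors satisfying \eqref{stareq} form a subspace, which is stable under
$m(\SL(2,\OF))$ by \eqref{conjeq}. The matrices $A_x$ and $B_y$, for
$x\in\OF/\p^{2c}$ and $y\in\p/\p^{2c}$, have determinant one. They represent
$\GL(2,\OF)/\Gamma_0(\p^{2c})$, as their first columns run through the projective
line over $\OF/\p^{2c}$. Since $S=q^{-3c}\sum_A m(A)w$, with $A$ running over
these representatives, $S$ satisfies \eqref{stareq} and transforms under
$m(\GL(2,\OF))$ by $\chi\circ\det$. Taking $R=0$ in \eqref{stareq} completes the
proof of i).

ii) Let $r\in\p^{-1}$ and $z=-\varpi^N$. Then
$$
u(r,0,0)^{-1}h_-(z)u(r,0,0)
=\begin{bmatrix}1&&&\\&1&&\\rz&r^2z&1&\\z&rz&&1\end{bmatrix}
=h_-(z)\cdot m(A_{r^2z})\cdot t_N^{-1}u(r,0,0)t_N .
$$
The left side fixes $S$ because $S$ satisfies \eqref{stareq}. The first two
factors on the right fix $S$ by i). Hence so does the third.
\end{proof}

\begin{lemma}
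\label{functionallemma}
Let $v\in V(n)$, let $\alpha,\beta\in F$, and let $\ell$ be a functional of type
$(\alpha,\beta)$. Then
$$
\ell(S)=q^cG^3\chi_0(\alpha)^2\chi_0(\beta)\,\ell(v).
$$
\end{lemma}
\begin{proof}
We have $\ell(S)=\ell(T_\chi^{\mathrm{Kl}}(v))$. For $A\in\SL(2,F)$,
\eqref{typeeq} and \eqref{gausseq} give
$$
\ell(m(A)v^\chi)=q^{2c}G^2\,\chi_0(-\alpha A_{22})\,
\chi_0(-\alpha A_{21}\varpi^{-c})\,\ell(m(A)\tau^cv).
$$
This vanishes for $A=B_y$. For $A=A_x$ it vanishes unless $\alpha\in\OF^\times$
and $x=r\varpi^c$ with $r\in\OF^\times$. In that case
$$
\begin{bmatrix}1&\\r\varpi^c&1\end{bmatrix}
\begin{bmatrix}\varpi^{-c}&\\&\varpi^c\end{bmatrix}
=\begin{bmatrix}1&r^{-1}\varpi^{-c}\\&1\end{bmatrix}
\begin{bmatrix}&-r^{-1}\\r&\varpi^c\end{bmatrix},
$$
and the last factor is in $\SL(2,\OF)$, so that
$\ell(m(A_x)\tau^cv)=\psi(\beta r^{-1}\varpi^{-c})\ell(v)$. As $dx=q^{-c}dr$, we
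obtain
$$
\ell(S)=q^cG^2\chi_0(\alpha)^2\,\ell(v)
\int\limits_{\OF^\times}\chi(r)\psi(\beta r^{-1}\varpi^{-c})\,dr .
$$
Replace $r$ by $r^{-1}$ and apply \eqref{gausseq} once more.
\end{proof}

\begin{lemma}
\label{detectlemma}
Let $v\in V(n)$. If $S\neq0$, then there are $\alpha,\beta\in F$ and a functional
$\ell$ of type $(\alpha,\beta)$ with $\ell(S)\neq0$.
\end{lemma}
\begin{proof}
For a column vector $\xi\in F^2$ let $V[\xi]$ be the span of the vectors
$u(X,z)w-\psi(X\xi)w$ with $X\in F^2$, $z\in F$ and $w\in V$. Since $S$ is fixed
by $I_N$, it has non-zero image in $V_Z$ by iii) of Lemma \ref{sl2lemma}. By
\eqref{heiseq}, $F^2$ acts on $V_Z$ through $X\mapsto u(X,0)$, so Lemma
\ref{charlemma} gives a $\xi$ with $S\notin V[\xi]$. By \eqref{conjeq} we have
$m(A)V[\xi]=V[A\xi]$ for $A\in\SL(2,F)$. As $m(\SL(2,\OF))$ fixes $S$, we may
assume that $\xi={}^t(\alpha,0)$. Then $F$ acts on $V/V[\xi]$ through
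$x\mapsto m(\smat{1}{x}{}{1})$. By Lemma \ref{charlemma} again, $S$ has non-zero
image in $(V/V[\xi])_\mu$ for some character $\mu(x)=\psi(\beta x)$. Any linear
functional on this quotient that is non-zero on the image of $S$ gives the
required $\ell$.
\end{proof}

\begin{theorem}
\label{generaltheorem}
Let $(\pi,V)$ be a smooth representation of $\GSp(4,F)$, let $v\in V(n)$, and let
$c_1,c_2\in\OF^\times$. Then $T_\chi(v)\in V(N,\chi)$. If $\beta\in F$ and $\ell$
is a functional of type $(c_1,\beta)$, then
\begin{equation}
\label{ellTeq}
\ell(T_\chi(v))=q^{c+1}G^3\chi_0(\beta)\,\ell(v).
\end{equation}
Moreover, $T_\chi(v)=0$ if and only if every functional of type $(c_1,c_2)$
vanishes on $v$.
\end{theorem}
\begin{proof}
By \eqref{traceeq} and Lemmas \ref{sl2lemma} and \ref{invlemma},
$T_\chi(v)=\sum_{h\in H_N/I_N}hS$. This vector is fixed by $H_N$. The group
$m(\GL(2,\OF))$ normalizes $H_N$ and $I_N$, so it acts on $T_\chi(v)$, as on $S$,
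by $\chi\circ\lambda$. By Lemma \ref{invlemma}, $u(\OF,0,0)$ fixes both terms of
\eqref{traceeq}. Lemma \ref{genlemma} now shows that $T_\chi(v)\in V(N,\chi)$.

If $\ell$ has type $(c_1,\beta)$, then $\ell(t_NS)=0$ by \eqref{killeq} and ii) of
Lemma \ref{invlemma}. Hence $\ell(T_\chi(v))=q\ell(S)$, and \eqref{ellTeq} follows
from Lemma \ref{functionallemma}.

By \eqref{ellTeq}, if $T_\chi(v)=0$, then every functional of type $(c_1,c_2)$
vanishes on $v$. Suppose that $T_\chi(v)\neq0$. Then $S\neq0$; let $\ell$ be as in
Lemma \ref{detectlemma}. By Lemma \ref{functionallemma}, $\alpha$ and $\beta$ are
units and $\ell(v)\neq0$. Let $a=c_1/\alpha$, $b=c_2/\beta$ and
$k=\diag(ab,b,1,a^{-1})\in\K{n}$. Then $w\mapsto\ell(kw)$ has type $(c_1,c_2)$ and
is non-zero on $v$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The first assertion is part of Theorem \ref{generaltheorem}. Let
$V=\mathcal W(\pi,\psi_{c_1,c_2})$ and $W\in V(n)$. For $t\in F^\times$ let
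$\ell_t$ be evaluation at $\diag(t,t,1,1)$; this functional has type $(c_1,c_2t)$.
Since $T_\chi(W)$ is fixed by $u(0,\OF,0)$, \eqref{typeeq} shows that
$\ell_t(m(A_z)T_\chi(W))=0$ for $z\notin\OF$. For $z\in\OF$ the element $m(A_z)$
fixes $T_\chi(W)$. Therefore \eqref{zetaeq} and \eqref{ellTeq} give
\begin{align*}
Z(s,T_\chi(W),\chi)
&=q^{c+1}G^3\int\limits_{F^\times}\chi_0(c_2t)\,\ell_t(W)\,|t|^{s-3/2}\chi(t)\,
d^\times t\\
&=(q-1)q^c\chi(c_2)G^3\,W(1),
\end{align*}
because $\ell_t(W)=W(1)$ for $t\in\OF^\times$.

By Theorem \ref{generaltheorem} and the uniqueness of Whittaker functionals,
$T_\chi(W)=0$ if and only if $W(1)=0$. Hence, for any $W\in V(n)$ with
$W(1)\neq0$, the vector $T_\chi(W)$ is non-zero and spans $T_\chi(V(n))$. Finally,
if $W$ is a paramodular vector of any level, then $h_0(\varpi^{-1})W$ is fixed by
$u(\p^{-1},0,0)$, so that $(\theta'W)(1)=qW(1)$ by \eqref{thetaeq} and
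\eqref{killeq}. Thus $(\theta'{}^{n-N_\pi}W_\pi)(1)=q^{n-N_\pi}W_\pi(1)\neq0$.
\end{proof}

\end{document}
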